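\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\E{\mathcal{E}}
\def\R{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\one{\mathbf{1}}
\newcommand\norm[1]{\left\lVert#1\right\rVert}

\begin{document}
\title[Distortion of the spectral dimension]{Sharp distortion of the spectral dimension under bounded perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the spectral dimension $d_s$ of an arbitrary weighted graph can change when each weight is multiplied by a factor between $1$ and $\kappa$. The values $d_s\le 2$ and $d_s=\infty$ are preserved. Otherwise $d_s-2$ changes by a factor between $\kappa^{-1/2}$ and $\kappa^{1/2}$, and every such factor occurs. We also find all pairs of distinct spectral dimensions of quasi-isometric graphs of bounded degree, and show that stretched exponential decay of the return probability at a vertex is a quasi-isometry invariant.
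\end{abstract}
\maketitle

\section{Introduction}

The spectral dimension of a graph is the exponent that governs the probability that a random walk is back at its starting point. The subject of this paper is the stability problem for this exponent: does it survive a bounded change of the conductances, or a quasi-isometry, and if not, how far can it move?

Many neighboring questions have a positive answer. Transience is stable, see \cite{Woe}. So are polynomial upper bounds that hold \emph{uniformly} in the starting point, because they are equivalent to Sobolev or Nash inequalities \cite{Var,CKS}. For random walks on groups, Pittet and Saloff-Coste \cite{PS} proved stability of the decay of the return probability, whatever its rate. Their proof uses a trace, and hence homogeneity. For general networks, the problem has been considered in the physics literature under the name of universality of the spectral dimension, see \cite{HHW,BC1,BC2}. One has to distinguish there between an averaged exponent and the exponent seen from a fixed vertex, which is our concern. When the latter is less than two, it can be read off from the divergence of the resolvent, and its stability is classical. Above two, the resolvent stays bounded and the exponent is hidden in a remainder term, which is not monotone in the conductances. We know of no earlier result that describes what happens in this range for general graphs.

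We show that stability fails above two, but that the failure is limited by a sharp inequality. No assumption of homogeneity, volume growth or bounded geometry is needed for this inequality.

Let $\Gamma$ be a countably infinite set. A \emph{weight} on $\Gamma$ is a symmetric function $\mu_{xy}\ge0$ with $\mu(x):=\sum_y\mu_{xy}<\infty$, such that the graph with edges $\{x,y\}$, $\mu_{xy}>0$, is connected. Vertices may have infinitely many neighbors, so long range walks are included. The associated random walk $(X_n)$ has transition probabilities $P(x,y)=\mu_{xy}/\mu(x)$. Its heat kernel and Green function are
\[
p_n(x,y)=\frac{\PP^x(X_n=y)}{\mu(y)},\qquad g(x,y)=\sum_{n\ge0}p_n(x,y).
\]
Fix a vertex $o$. The \emph{spectral dimension} is
\begin{equation}\label{e-ds}
d_s=\liminf_{n\to\infty}\frac{-2\log p_{2n}(o,o)}{\log n}\in[0,\infty].
\end{equation}
It does not depend on $o$. We call it \emph{exact} if the limit exists. We compare $\mu$ with a second weight $\mu'$ such that, for some $\kappa\ge1$,
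\begin{equation}\label{e-comp}
\mu_{xy}\le\mu'_{xy}\le\kappa\mu_{xy}\qquad\text{for all }x,y\in\Gamma.
\end{equation}
Objects attached to $\mu'$ carry a prime. Multiplying a weight by a constant does not change the walk, and $\mu'\le\kappa\mu\le\kappa\mu'$. Hence the two walks play symmetric roles in \eqref{e-comp}.

\begin{theorem}\label{t-main}
Let $\mu,\mu'$ be weights satisfying \eqref{e-comp}.
\begin{enumerate}[(a)]
\item If $d_s\le2$ or $d_s=\infty$, then $d_s'=d_s$.
\item If $2<d_s<\infty$, then
\begin{equation}\label{e-main}
\frac1{\sqrt\kappa}\le\frac{d_s'-2}{d_s-2}\le\sqrt\kappa .
\end{equation}
\end{enumerate}
Conversely, any two numbers $d_s,d_s'\in(2,\infty)$ satisfying \eqref{e-main} are the exact spectral dimensions of two weights satisfying \eqref{e-comp} on a tree of maximal degree $4$. These weights can be taken bounded above and below by positive constants on the edges of the tree.
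\end{theorem}

\begin{example}
Suppose that $d_s=4$ and that each conductance is multiplied by a number in $[1,4]$. The new spectral dimension lies in $[3,6]$, and each point of this interval is attained for a suitable graph.
\end{example}

Inequality \eqref{e-main} comes from an estimate that holds at all times and for all rates of decay. For a transient walk, put
\[
T(n)=\frac1{g(o,o)}\sum_{k\ge n}p_k(o,o)=\PP^o(X_k=o\text{ for some }k\ge n).
\]
Thus $T$ is the tail of the time of the last visit to $o$. When a graph is given without a weight, it is understood to be simple, infinite and connected, with weight $1$ on each edge.

\begin{theorem}\label{t-tail}\leavevmode
\begin{enumerate}[(a)]
\item Let $\mu,\mu'$ be transient weights satisfying \eqref{e-comp}. Then for all $m,n\ge1$,
\begin{equation}\label{e-tail}
T'(m)\le 8\,T(n)^{1/\sqrt\kappa}+\exp\Big(-\frac{m}{2\kappa n}\Big).
\end{equation}
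Moreover, there exist $c,C>0$ such that
\begin{equation}\label{e-power}
T'(n)\le C\,T(n)^c\qquad\text{for all }n\ge1.
\end{equation}
\item Estimate \eqref{e-power} also holds for the simple random walks on any two quasi-isometric transient graphs $\Gamma,\Gamma'$ of bounded degree, with any base points $o,o'$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[(a)]
\item By symmetry, \eqref{e-power} says that $1+\log(1/T)$ and $1+\log(1/T')$ are comparable.
\item On groups it is enough to assume that the Dirichlet forms are comparable \cite{PS}. This weaker assumption does not suffice in Theorem \ref{t-main}. An example is given at the end of Section \ref{s-ex}.
\item We make no claim about the exponent defined with $\limsup$ in \eqref{e-ds}, or about the preservation of exactness.
\item The proof uses Agmon's method of exponential weights \cite{Agm}. The idea of building such a weight from the ratio of two positive supersolutions is also known. See \cite{DFP} for elliptic operators and \cite{KPP,KP} for graphs. We use it to show that exponential weights \emph{characterize}, up to a factor $4$, the probability of returning to $o$ after leaving a set. We then express $T$ through these probabilities and Dirichlet eigenvalues.
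\item Our examples use traps, a familiar source of slow heat kernel decay \cite{BBHK}. That a bounded change of weights can greatly alter hitting probabilities also underlies the instability of the Liouville property \cite{Lyo} and of mixing times \cite{DP}.
\end{enumerate}
\end{remark}

The following corollary answers the stability question for quasi-isometries. We write $a_n\simeq b_n$ if $a_n/b_n$ lies between two positive constants for all large $n$.

\begin{corollary}\label{c-qi}
Consider simple random walks on graphs of bounded degree.
\begin{enumerate}[(a)]
\item Two distinct elements of $[0,\infty]$ are the spectral dimensions of a pair of quasi-isometric graphs if and only if both belong to $(2,\infty)$.
\item For each $\sigma\in(0,1)$, the property $-\log p_{2n}(o,o)\simeq n^\sigma$ is invariant under quasi-isometry.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemmas \ref{l-taub}(a) and \ref{l-qi}, transience and $\min(d_s,2)$ are invariant. By Theorem \ref{t-tail}(b) and Lemma \ref{l-taub}(b), so are the properties $d_s>2$ and $d_s=\infty$. This proves necessity in (a). The examples that prove sufficiency are given in Section \ref{s-ex}. Part (b) follows from Theorem \ref{t-tail}(b), applied in both directions, and Lemma \ref{l-taub}(d).
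\end{proof}

\subsection{Preliminaries on resolvents and killed walks}
Let $C_0(\Gamma)$ be the space of finitely supported real functions. We write $\langle\cdot,\cdot\rangle$ and $\norm{\cdot}$ for the inner product and norm of $\ell^2(\Gamma,\mu)$. The Dirichlet form is
\begin{equation}\label{e-form}
\E(f)=\frac12\sum_{x,y}\mu_{xy}(f(x)-f(y))^2=\norm f^2-\sum_{x,y}\mu_{xy}f(x)f(y),
\end{equation}
with sums over ordered pairs. For $t\ge0$,
\begin{equation}\label{e-res}
r(t):=\sum_{k\ge0}\frac{p_k(o,o)}{(1+t)^{k+1}}
=\sup_{0\ne f\in C_0(\Gamma)}\frac{f(o)^2}{\E(f)+t\norm f^2}.
\end{equation}
For $t>0$ this is the variational formula for $\langle(t+I-P)^{-1}e,e\rangle$ with $e=\one_o/\mu(o)$. The case $t=0$, where $r(0)=g(o,o)$, follows by monotone convergence.

By the spectral theorem, $p_k(o,o)$ is the $k$th moment of a positive measure on $[-1,1]$. Hence $p_k(o,o)\le p_{2n}(o,o)$ for $k\ge2n$. For a transient walk this gives
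\begin{equation}\label{e-pT}
\frac n2\,p_{2n}(o,o)\le g(o,o)T(n),\qquad
T(2n)\le \frac{N p_{2n}(o,o)}{g(o,o)}+T(N)\quad(N\ge2n).
\end{equation}

\begin{lemma}\label{l-taub}\leavevmode
\begin{enumerate}[(a)]
\item For $0<b<1$, we have $p_{2n}(o,o)=O(n^{-b})$ if and only if $r(t)=O(t^{b-1})$ as $t\to0$.
\item If $d_s>2$, the walk is transient. If the walk is transient, then
\[
d_s=2+2\liminf_{n\to\infty}\frac{-\log T(n)}{\log n}.
\]
\item If the walk is transient and $T(n)=n^{-b+o(1)}$ with $0<b<\infty$, then $d_s=2+2b$ is exact.
\item For $0<\sigma<1$, we have $-\log p_{2n}(o,o)\simeq n^\sigma$ if and only if the walk is transient and $-\log T(n)\simeq n^\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
An upper bound on $p_{2n}(o,o)$ gives upper bounds on $r$ and $T$ by summation. Conversely, we have $r(1/n)\ge c\,n\,p_{2n}(o,o)$ and the first inequality in \eqref{e-pT}. This proves (a), (b) and the upper bounds needed in (c) and (d).

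For the lower bound on $p_{2n}(o,o)$, use the second inequality in \eqref{e-pT}. Take $N=\lceil n^{1+\varepsilon}\rceil$ with $\varepsilon>0$ arbitrary in (c), and $N=Kn$ with $K$ a large integer in (d). In both cases $T(N)\le T(2n)/2$ for large $n$. The lower bound on $T$ in (d) follows from $g(o,o)T(n)\ge p_{2n}(o,o)$.
\end{proof}

For a nonempty set $\Omega\subset\Gamma$, finite or not, let $\tau_\Omega=\inf\{n\ge0:X_n\notin\Omega\}$. We write $P_\Omega$, $p_n^\Omega$ and $g_\Omega$ for the transition operator, heat kernel and Green function of the walk killed at time $\tau_\Omega$. Put
\[
\lambda(\Omega)=\inf\big\{\E(f)/\norm f^2:\ 0\ne f\in C_0(\Gamma),\ \operatorname{supp}f\subset\Omega\big\}.
\]
The operator $P_\Omega$ is self-adjoint and has a nonnegative kernel. Therefore its norm on $\ell^2(\Omega,\mu)$ is
\begin{equation}\label{e-norm}
\norm{P_\Omega}=1-\lambda(\Omega).
\end{equation}
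If the walk is transient and $o\in\Omega$, define
\begin{equation}\label{e-delta}
\delta(\Omega)=1-\frac{g_\Omega(o,o)}{g(o,o)}
=\frac{\EE^o\big[g(X_{\tau_\Omega},o);\ \tau_\Omega<\infty\big]}{g(o,o)}.
\end{equation}
The second equality is the strong Markov property. So $\delta(\Omega)$ is the probability that the walk started at $o$ leaves $\Omega$ and later visits $o$. It decreases as $\Omega$ grows, and for $y\ne o$,
\begin{equation}\label{e-gamma}
\delta(\Gamma\setminus\{y\})=\gamma(o,y)^2,\qquad\text{where}\quad
\gamma(x,y):=\frac{g(x,y)}{\sqrt{g(x,x)g(y,y)}}.
\end{equation}

\section{Agmon weights from superharmonic functions}\label{s-agmon}

Throughout this section the walk is transient. The quantity $\delta(\Omega)$ involves a difference of two Green functions, so a direct comparison of Dirichlet forms says little when it is small. Our aim is the following substitute.

\begin{proposition}\label{p-delta}
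If $\mu,\mu'$ satisfy \eqref{e-comp}, then for every set $\Omega$ containing $o$,
\[
\delta'(\Omega)\le4\,\delta(\Omega)^{1/\sqrt\kappa}.
\]
In particular, $\gamma'(x,y)\le2\gamma(x,y)^{1/\sqrt\kappa}$ for all $x,y\in\Gamma$.
\end{proposition}

\begin{definition}
A function $\rho:\Gamma\to\R$ is \emph{admissible} for $\mu$ if
\begin{equation}\label{e-adm}
\sum_{x,y}\mu_{xy}f(x)f(y)\big(\cosh(\rho(x)-\rho(y))-1\big)\le\E(f)
\end{equation}
for all nonnegative $f\in C_0(\Gamma)$.
\end{definition}

By \eqref{e-form} and the symmetry of $\mu$, condition \eqref{e-adm} is equivalent to
\begin{equation}\label{e-adm2}
\sum_{x,y}\mu_{xy}\,e^{\rho(x)-\rho(y)}f(x)f(y)\le\norm f^2 .
\end{equation}
If \eqref{e-adm2} holds for all nonnegative $f\in C_0(\Gamma)$, then it holds for all $f\in C_0(\Gamma)$, as one sees by passing to $|f|$.

\begin{lemma}\label{l-exist}
Let $o\in\Omega\ne\Gamma$. Then $\delta(\Omega)>0$, and there is an admissible function $\rho$ with $\rho(o)=0$ and
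\[
\rho=\tfrac12\log\frac1{\delta(\Omega)}\quad\text{on }\Gamma\setminus\Omega .
\]
\end{lemma}

\begin{proof}
Let $v=g(\cdot,o)$ and
\[
u(x)=g(x,o)-g_\Omega(x,o)=\EE^x\big[v(X_{\tau_\Omega});\ \tau_\Omega<\infty\big].
\]
Both functions are positive by connectedness, and $Pv\le v$. On $\Omega$ we have $Pu=u$. Outside $\Omega$ we have $Pu\le Pv\le v=u$. Thus $Pu\le u$ everywhere. Put
\[
\rho=\frac12\log\frac{u}{\delta(\Omega)\,v}.
\]
By \eqref{e-delta}, $\rho$ takes the required values. For $f\ge0$, the arithmetic-geometric mean inequality gives
\[
e^{\rho(x)-\rho(y)}f(x)f(y)\le\frac12\left(f(x)^2\frac{v(y)}{v(x)}+f(y)^2\frac{u(x)}{u(y)}\right).
\]
Multiply by $\mu_{xy}$ and sum. Since $Pv\le v$ and $Pu\le u$, we obtain \eqref{e-adm2}.
\end{proof}

The next lemma is a converse, with no loss in the exponent.

\begin{lemma}\label{l-agmon}
Let $o\in\Omega$ and $A\ge0$. Suppose that $\rho$ is admissible and that $\rho=\rho(o)+A$ on $\Gamma\setminus\Omega$. Then
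\[
\delta(\Omega)\le(\cosh A)^{-2}\le4e^{-2A}.
\]
\end{lemma}

\begin{proof}
Let $D$ be a finite set containing $o$. The $D\times D$ matrix with entries $\mu(x)\one_{x=y}-\mu_{xy}$ has inverse $g_D$. Let $B$ be its conjugate
\[
B(x,y)=e^{\rho(x)-\rho(y)}\big(\mu(x)\one_{x=y}-\mu_{xy}\big).
\]
By \eqref{e-adm2}, $f\cdot Bf\ge0$ for all $f\in\R^D$, where the dot is the Euclidean inner product. Taking $f=B^{-1}a$ gives $a\cdot B^{-1}a\ge0$. Since $g_D$ is symmetric, this reads
\begin{equation}\label{e-pos}
\sum_{x,y\in D}g_D(x,y)\cosh(\rho(x)-\rho(y))\,a(x)a(y)\ge0\qquad\text{for all }a\in\R^D.
\end{equation}

Put $\nu(y)=\PP^o(\tau_\Omega<\tau_D,\ X_{\tau_\Omega}=y)$. This function is supported in $D\setminus\Omega$. By the strong Markov property,
\[
g_D(o,z)=g_{D\cap\Omega}(o,z)+\sum_y\nu(y)g_D(y,z).
\]
We use this first with $z=o$, and then with $z\in D\setminus\Omega$, where $g_{D\cap\Omega}(o,z)=0$. We find
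\[
Q:=g_D(o,o)-g_{D\cap\Omega}(o,o)=\sum_y\nu(y)g_D(y,o)=\sum_{y,z}\nu(y)\nu(z)g_D(y,z).
\]
Now take $a=\one_o-(\cosh A)\nu$ in \eqref{e-pos}. Since $\rho$ equals $\rho(o)+A$ on the support of $\nu$, we get
\[
g_D(o,o)-2Q\cosh^2A+Q\cosh^2A\ge0 .
\]
Hence $Q/g_D(o,o)\le(\cosh A)^{-2}$. Let $D$ increase to $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-delta}]
We may assume that $\Omega\ne\Gamma$. Let $\rho$ be given by Lemma \ref{l-exist} for the weight $\mu$, and put $\theta=\kappa^{-1/2}$. The power series of $\cosh$ shows that $\cosh(\theta z)-1\le\theta^2(\cosh z-1)$ for real $z$. So for nonnegative $f\in C_0(\Gamma)$,
\[
\sum_{x,y}\mu'_{xy}f(x)f(y)\big(\cosh(\theta\rho(x)-\theta\rho(y))-1\big)
\le\kappa\theta^2\E(f)=\E(f)\le\E'(f).
\]
Thus $\theta\rho$ is admissible for $\mu'$. Apply Lemma \ref{l-agmon} to $\mu'$, with $A=\frac\theta2\log(1/\delta(\Omega))$. The statement about $\gamma$ follows from \eqref{e-gamma}, because $o$ is arbitrary.
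\end{proof}

\section{Last visits and Dirichlet eigenvalues}\label{s-last}

A walk that visits $o$ at a late time has either stayed in a given set $\Omega$ until then, or has left $\Omega$ and come back. This yields an upper bound on $T$. The main point of this section is that a level set of a ratio of two potentials makes the bound nearly sharp.

\begin{proposition}\label{p-last}
Suppose that the walk is transient.
\begin{enumerate}[(a)]
\item For every set $\Omega$ containing $o$ and every $m\ge1$,
\[
T(m)\le\delta(\Omega)+e^{-m\lambda(\Omega)}.
\]
\item If $n\ge1$ and $T(n)\le\eta<1$, there is a set $\Omega$ containing $o$ such that
\[
\delta(\Omega)\le T(n)/\eta\qquad\text{and}\qquad\lambda(\Omega)\ge1-\eta^{1/n}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We may assume that $\lambda(\Omega)>0$. Since $p_k\ge p_k^\Omega$ for all $k$,
\[
g(o,o)T(m)\le g(o,o)-g_\Omega(o,o)+\sum_{k\ge m}p^\Omega_k(o,o).
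\]
By \eqref{e-norm}, $p_k^\Omega(o,o)=\int z^k\,d\omega(z)$ for a positive measure $\omega$ on $\{|z|\le1-\lambda(\Omega)\}$. Therefore
\[
\sum_{k\ge m}p^\Omega_k(o,o)=\int\frac{z^m}{1-z}\,d\omega(z)\le(1-\lambda(\Omega))^m g_\Omega(o,o),
\]
and (a) follows.

(b) Let $v=g(\cdot,o)$ and $u=P^nv$. Then $Pu\le u$ and $u(o)=T(n)v(o)$. The set
\[
\Omega=\{x:\ u(x)\le\eta\,v(x)\}
\]
contains $o$. Outside $\Omega$ we have $v\le u/\eta$. Optional stopping for the nonnegative supermartingale $u(X_k)$ gives
\[
\delta(\Omega)v(o)\le\eta^{-1}\EE^o\big[u(X_{\tau_\Omega});\ \tau_\Omega<\infty\big]\le\eta^{-1}u(o).
\]
This is the first inequality. On $\Omega$ we have $P_\Omega^nv\le u\le\eta v$. The Schur test with the positive function $v$ gives $\norm{P_\Omega^n}\le\eta$. As $P_\Omega$ is self-adjoint, $\norm{P_\Omega}\le\eta^{1/n}$. The second inequality now follows from \eqref{e-norm}.
\end{proof}

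We need two choices of $\eta$. First, let $\eta=1/2$ and note that $1-2^{-1/n}\ge1/(2n)$. Whenever $T(n)\le1/2$, we obtain a set $\Omega\ni o$ with
\begin{equation}\label{e-set1}
\delta(\Omega)\le2T(n),\qquad\lambda(\Omega)\ge\frac1{2n}.
\end{equation}
Second, let $\eta=\sqrt{T(n)}$, which is less than $1$ by transience. Put $q=\PP^o(X_2=o)^{1/2}>0$. Then $T(n)\ge\PP^o(X_{2n}=o)\ge q^{2n}$, so $\eta^{1/n}\ge q$. We have $1-z\ge q\log(1/z)$ for $q\le z\le1$. Hence for every $n\ge1$ there is a set $\Omega\ni o$ with
\begin{equation}\label{e-set2}
\delta(\Omega)\le\sqrt{T(n)},\qquad\lambda(\Omega)\ge\frac q{2n}\log\frac1{T(n)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t-tail}(a)]
By \eqref{e-comp}, $\lambda'(\Omega)\ge\lambda(\Omega)/\kappa$. Propositions \ref{p-delta} and \ref{p-last}(a) therefore give
\[
T'(m)\le4\,\delta(\Omega)^{1/\sqrt\kappa}+e^{-m\lambda(\Omega)/\kappa}
\]
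for every $\Omega\ni o$. If $T(n)>1/2$, then \eqref{e-tail} is trivial. Otherwise it follows by using the set in \eqref{e-set1}. The set in \eqref{e-set2}, with $m=n$, gives $T'(n)\le5\,T(n)^{q/(2\kappa)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}(a) and (b)]
By \eqref{e-res} and \eqref{e-comp}, we have $r/\kappa\le r'\le r$. So the two walks are both recurrent or both transient, and $\min(d_s,2)=\min(d_s',2)$ by Lemma \ref{l-taub}(a). In the recurrent case both dimensions are at most $2$, and hence they are equal.

Suppose that the walks are transient, so that $d_s,d_s'\ge2$. Let $b>0$ be such that $T(n)=O(n^{-b})$. Apply \eqref{e-tail} with $n=\lceil m/(\log m)^2\rceil$. The exponential term decays faster than any power of $m$, so
\[
T'(m)\le m^{-b/\sqrt\kappa+o(1)}.
\]
Lemma \ref{l-taub}(b) now gives $d_s'-2\ge(d_s-2)/\sqrt\kappa$, also when $d_s=\infty$. Exchanging the two walks gives $d_s-2\ge(d_s'-2)/\sqrt\kappa$. These inequalities prove (b) and the remaining cases of (a).
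\end{proof}

\section{Stability under quasi-isometries}\label{s-qi}

Let $\Gamma,\Gamma'$ be quasi-isometric graphs with degrees at most $\Delta$, graph distances $d,d'$ and base points $o,o'$. There are an integer $R\ge1$ and $R$-Lipschitz maps $\Phi:\Gamma'\to\Gamma$ and $\Psi:\Gamma\to\Gamma'$ such that
\[
d(\Phi\Psi x,x)\le R,\qquad d'(\Psi\Phi x',x')\le R,\qquad d(\Phi o',o)\le R
\]
for all $x\in\Gamma$ and $x'\in\Gamma'$. The fibers of $\Phi$ and $\Psi$ have diameter at most $2R$, and hence bounded size. Write $B(x')=\{x\in\Gamma:d(x,\Phi x')\le R\}$. Each $x\in\Gamma$ lies in a bounded number of these sets. In the next two lemmas, constants depend only on $\Delta$ and $R$. The first lemma is standard.

\begin{lemma}\label{l-qi}
For $f\in C_0(\Gamma')$, the function $F=f\circ\Psi$ satisfies
\begin{equation}\label{e-qi1}
\E(F)\le C\E'(f),\qquad\sum_xF(x)^2\le C\sum_{x'}f(x')^2,
\end{equation}
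and
\begin{equation}\label{e-qi2}
\sum_{x'}\sum_{x\in B(x')}(f(x')-F(x))^2\le C\E'(f).
\end{equation}
Consequently $r'(t)\le Cr(t)+C$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality along geodesics and the degree bound give
\[
\sum_{d'(x',y')\le R^2+R}(f(x')-f(y'))^2\le C\E'(f).
\]
If $x\sim y$, then $d'(\Psi x,\Psi y)\le R$. If $x\in B(x')$, then $d'(\Psi x,x')\le R^2+R$. As the fibers of $\Psi$ have bounded size, \eqref{e-qi1} and \eqref{e-qi2} follow. Since $o\in B(o')$, we have $f(o')^2\le2F(o)^2+C\E'(f)$. The last assertion follows from \eqref{e-res}.
\end{proof}

\begin{lemma}\label{l-transfer}
Suppose that the graphs are transient. For every $\Omega\subset\Gamma$ containing $o$, there is $\Omega'\subset\Gamma'$ containing $o'$ such that
\[
\delta'(\Omega')\le C\delta(\Omega)^c\qquad\text{and}\qquad\lambda'(\Omega')\ge c\lambda(\Omega).
\]
\end{lemma}

\begin{proof}
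Let $U=\{x':B(x')\subset\Omega\}$, and let $f\in C_0(\Gamma')$ be supported in $U$. Then $F=f\circ\Psi$ is supported in $\Omega$, because $x\in B(\Psi x)$. By \eqref{e-qi2}, \eqref{e-qi1} and $\lambda(\Omega)\le1$,
\begin{equation}\label{e-qi3}
\lambda(\Omega)\sum_{x'}f(x')^2\le C\lambda(\Omega)\norm F^2+C\E'(f)\le C'\E'(f).
\end{equation}
So $\lambda'(U)\ge c\lambda(\Omega)$ whenever $U$ is nonempty. If $\Omega=\Gamma$, we take $\Omega'=U=\Gamma'$.

Otherwise, put $A=\frac12\log(1/\delta(\Omega))$ and $\ell=\log(2\Delta)$. If $A\le2R\ell$, then $\delta(\Omega)$ is bounded below, and we take $\Omega'=\{o'\}$, for which $\lambda'(\Omega')=1$. Assume from now on that $A>2R\ell$, and let $\rho$ be given by Lemma \ref{l-exist}.

For an edge $\{x,y\}$, inequality \eqref{e-adm2} with $f=\one_{\{x,y\}}$ gives $\cosh(\rho(x)-\rho(y))\le\Delta$. Hence $\rho$ is $\ell$-Lipschitz, and
\[
W(x):=\sum_{y\sim x}(\rho(x)-\rho(y))^2\le\Delta\ell^2 .
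\]
We have $F(x)^2\le2|F(x)F(y)|+(F(x)-F(y))^2$ and $z^2\le2(\cosh z-1)$. So \eqref{e-adm}, applied to $|F|$, gives the Hardy inequality
\begin{equation}\label{e-hardy}
\sum_xF(x)^2W(x)\le(4+2\ell^2)\E(F),\qquad F\in C_0(\Gamma).
\end{equation}

Define $\rho'=\min(\rho\circ\Phi,\ A-R\ell)$ on $\Gamma'$, and define $W'$ from $\rho'$ in the same way as $W$. The function $\rho'$ is $R\ell$-Lipschitz. By Cauchy--Schwarz along geodesics starting at $\Phi x'$, we have $W'(x')\le\Delta R\sum_{x\in B(x')}W(x)$. For any $f\in C_0(\Gamma')$, with $F=f\circ\Psi$, it follows that
\[
\sum_{x'}f(x')^2W'(x')\le2\Delta R\sum_{x'}\sum_{x\in B(x')}\big[F(x)^2+(f(x')-F(x))^2\big]W(x)\le C_1\E'(f).
\]
Here we used \eqref{e-hardy} and \eqref{e-qi1} for the first term, and \eqref{e-qi2} with the bound on $W$ for the second.

Put $c_1=\min(1/(R\ell),C_1^{-1/2})$. Since $\cosh z-1\le z^2$ for $|z|\le1$, and $2f(x')f(y')\le f(x')^2+f(y')^2$, the last display shows that $c_1\rho'$ is admissible on $\Gamma'$.

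If $x'\notin U$, then $\Phi x'$ is within distance $R$ of $\Gamma\setminus\Omega$, and so $\rho'(x')=A-R\ell$. On the other hand, $\rho'(o')\le R\ell<A-R\ell$. In particular $o'\in U$. Lemma \ref{l-agmon} gives
\[
\delta'(U)\le4e^{-2c_1(A-2R\ell)}\le C\delta(\Omega)^{c_1}.
\]
In view of \eqref{e-qi3}, we may take $\Omega'=U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-tail}(b)]
Take $\Omega$ as in \eqref{e-set2} and $\Omega'$ as in Lemma \ref{l-transfer}. Proposition \ref{p-last}(a), applied on $\Gamma'$, gives
\[
T'(n)\le C\,T(n)^{c/2}+T(n)^{cq/2}.\qedhere
\]
\end{proof}

\section{Trees with drains and traps}\label{s-ex}

It remains to show that the distortion allowed by Theorem \ref{t-main} does occur. Fix $a,s>0$. The tree $\Gamma_{a,s}$ consists of a half-line $\{0,1,2,\dots\}$, with $o=0$, and two attachments at each integer $x\ge1$:
\begin{itemize}
\item a \emph{drain}, which is a path of $\lceil x/a\rceil$ edges from $x$ to the root of an infinite binary tree, together with that tree;
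\item a \emph{trap} $S_x$, which is a complete binary tree of height $\lceil s\sqrt x/\log2\rceil$ whose root is joined to $x$ by an edge.
\end{itemize}
The maximal degree is $4$, and $e^{s\sqrt x}\le|S_x|\le4e^{s\sqrt x}$. For $w\ge1$, let $\mu^w$ give weight $w$ to the edges of the drains and weight $1$ to all other edges. The walk is transient. The traps determine how long it can be delayed, and the drains determine how likely it is to reach a trap and come back.

\begin{proposition}\label{p-ex}
The weighted tree $(\Gamma_{a,s},\mu^w)$ has exact spectral dimension
\[
d_s=2+\frac{8\sqrt{aw}}s .
\]
\end{proposition}

We first estimate the Green function. Constants below may depend on $a,s,w$.

\begin{lemma}\label{l-green}
As $x\to\infty$, uniformly in $y\in S_x\cup\{x\}$,
\[
\gamma(o,y)^2=\exp\big(-(4\sqrt{aw}+o(1))\sqrt x\,\big).
\]
\end{lemma}

\begin{proof}
Let $\phi(y)=g(y,o)/g(o,o)$ be the probability of hitting $o$ from $y$. On $S_x$ it equals $\phi(x)$. With unit weights, the infinite binary tree has resistance $1$ from its root to infinity. So the drain at $x$ has effective conductance
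\[
b_x=\frac w{\lceil x/a\rceil+1}=\frac{aw+o(1)}x .
\]
Harmonicity of $\phi$ at $x$ therefore reads
\begin{equation}\label{e-rec}
\phi(x+1)+\phi(x-1)=(2+b_x)\phi(x),\qquad x\ge1.
\end{equation}
On the half-line, $\phi$ is positive and decreasing. Its limit is $0$, since otherwise its second differences would have an infinite sum.

For $k>0$, the function $\psi_k(x)=e^{-2k\sqrt x}$ satisfies
\[
\psi_k(x+1)+\psi_k(x-1)=\Big(2+\frac{k^2+o(1)}x\Big)\psi_k(x).
\]
Suppose that a function $v$ tends to $0$, satisfies $v(x_0)\le0$, and satisfies $v(x+1)+v(x-1)\ge(2+b_x)v(x)$ for $x>x_0$. It cannot have a positive maximum beyond $x_0$, so $v\le0$ there. With $x_0$ and then $C$ large, this applies to $v=\phi-C\psi_k$ if $k^2<aw$, and to $v=\psi_k-C\phi$ if $k^2>aw$. We conclude that
\[
\log\phi(x)=-(2\sqrt{aw}+o(1))\sqrt x .
\]

Finally, $\gamma(o,y)^2=\phi(x)^2g(o,o)/g(y,y)$. All edge weights are at least $1$, so $|f(y)-f(o)|^2\le d(o,y)\E(f)$. By \eqref{e-res} at $y$ and at $o$,
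\begin{equation}\label{e-diag}
\frac1{4w}\le g(y,y)\le2g(o,o)+2d(o,y)\le Cx .
\end{equation}
The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-ex}]
Put $b=4\sqrt{aw}/s$. By Lemma \ref{l-taub}(c), it suffices to show that $T(n)=n^{-b+o(1)}$.

For the upper bound, let $\Omega_N$ be the component of $o$ in $\Gamma_{a,s}\setminus\{N\}$. By \eqref{e-gamma}, $\delta(\Omega_N)=\gamma(o,N)^2$. Let $f$ be finitely supported in $\Omega_N$. On each infinite binary tree, write $f(y)$ as the mean of $f$ over the two children of $y$ plus the mean of the two differences along the edges to them. This gives
\[
\Big(\sum_yf(y)^2\Big)^{1/2}\le2^{-1/2}\Big(\sum_yf(y)^2\Big)^{1/2}+2^{-1/2}\Big(\sum_{\{y,z\}}(f(y)-f(z))^2\Big)^{1/2},
\]
where the sums run over the vertices and edges of that tree. So the infinite trees together contribute at most $C\E(f)$ to $\norm f^2$.

The rest of $\Omega_N$ has at most $CN^2e^{s\sqrt N}$ vertices. Each of them is within distance $CN$ of the vertex $N$, where $f$ vanishes, and so satisfies $f(y)^2\le CN\E(f)$. Therefore
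\[
\lambda(\Omega_N)\ge cN^{-3}e^{-s\sqrt N}.
\]
Fix $\varepsilon\in(0,1)$ and take $N=\lfloor((1-\varepsilon)s^{-1}\log n)^2\rfloor$. Proposition \ref{p-last}(a) and Lemma \ref{l-green} give
\[
T(n)\le n^{-(1-\varepsilon)b+o(1)}+\exp\big(-n^{\varepsilon-o(1)}\big).
\]
As $\varepsilon$ is arbitrary, $T(n)\le n^{-b+o(1)}$.

For the lower bound, let $n$ be so large that $T(n)\le1/2$, and take $\Omega$ as in \eqref{e-set1}. Let $x$ be the least integer with $e^{s\sqrt x}>2n$. The test function $\one_{S_x}$ shows that
\[
\lambda(S_x)\le\frac1{|S_x|}<\frac1{2n}\le\lambda(\Omega).
\]
So $S_x$ is not contained in $\Omega$. By the monotonicity of $\delta$ and \eqref{e-gamma},
\begin{equation}\label{e-lower}
2T(n)\ge\delta(\Omega)\ge\min_{y\in S_x}\gamma(o,y)^2 .
\end{equation}
By Lemma \ref{l-green}, the right side is $n^{-b+o(1)}$.
\end{proof}

\begin{proof}[End of the proofs of Theorem \ref{t-main} and Corollary \ref{c-qi}]
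Let $2<\alpha\le\beta<\infty$, and put
\[
s=\frac8{\alpha-2},\qquad w=\Big(\frac{\beta-2}{\alpha-2}\Big)^2 .
\]
On $\Gamma_{1,s}$, the weights $\mu^1$ and $\mu^w$ have exact spectral dimensions $\alpha$ and $\beta$. If $w\le\kappa$, both pairs $(\mu^1,\mu^w)$ and $(\mu^w,w\mu^1)$ satisfy \eqref{e-comp}. They realize $(\alpha,\beta)$ and $(\beta,\alpha)$ respectively. This proves the converse in Theorem \ref{t-main}.

The trees $\Gamma_{1,s}$ and $\Gamma_{w,s}$ differ only in the lengths of the paths in the drains, and these lengths have bounded ratio. So the two trees are quasi-isometric. Their simple random walks have exact spectral dimensions $\alpha$ and $\beta$, which completes the proof of Corollary \ref{c-qi}(a).
\end{proof}

\begin{remark}
Condition \eqref{e-comp} cannot be replaced by comparability of the Dirichlet forms and of the vertex measures. Start from $\mu^1$ on $\Gamma_{1,s}$, for which $d_s=2+8/s$. Define $\mu'$ by adding an edge of weight $x^{-3}$ between $o$ and each integer $x\ge2$. The vertex measures are comparable. Since $(f(x)-f(o))^2\le x\,\E(f)$, we also have $\E\le\E'\le2\E$.

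For $y\in S_x$ we now have $g'(y,o)=g'(x,o)\ge cx^{-3}$. The upper bound in \eqref{e-diag} and the proof of \eqref{e-lower} remain valid for $\mu'$. Hence $T'(n)\ge(\log n)^{-C}$ for large $n$, and $d_s'=2$ by Lemma \ref{l-taub}(b).
\end{remark}

\begin{thebibliography}{99}

\bibitem{Agm} S. Agmon, \textit{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{BBHK} N. Berger, M. Biskup, C. E. Hoffman, G. Kozma, \textit{Anomalous heat-kernel decay for random walk among bounded random conductances}, Ann. Inst. H. Poincar\'e Probab. Statist. 44 (2008), 374--392.

\bibitem{BC1} R. Burioni, D. Cassi, \textit{Universal properties of spectral dimension}, Phys. Rev. Lett. 76 (1996), 1091--1093.

\bibitem{BC2} R. Burioni, D. Cassi, \textit{Random walks on graphs: ideas, techniques and results}, J. Phys. A 38 (2005), R45--R78.

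\bibitem{CKS} E. A. Carlen, S. Kusuoka, D. W. Stroock, \textit{Upper bounds for symmetric Markov transition functions}, Ann. Inst. H. Poincar\'e Probab. Statist. 23 (1987), no. 2, suppl., 245--287.

\bibitem{DFP} B. Devyver, M. Fraas, Y. Pinchover, \textit{Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon}, J. Funct. Anal. 266 (2014), 4422--4489.

\bibitem{DP} J. Ding, Y. Peres, \textit{Sensitivity of mixing times}, Electron. Commun. Probab. 18 (2013).

\bibitem{HHW} K. Hattori, T. Hattori, H. Watanabe, \textit{Gaussian field theories on general networks and the spectral dimensions}, Progr. Theoret. Phys. Suppl. 92 (1987), 108--143.

\bibitem{KPP} M. Keller, Y. Pinchover, F. Pogorzelski, \textit{Optimal Hardy inequalities for Schr\"odinger operators on graphs}, Comm. Math. Phys. 358 (2018), 767--790.

\bibitem{KP} M. Keller, F. Pogorzelski, \textit{Agmon estimates for Schr\"odinger operators on graphs}, preprint, 2021.

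\bibitem{Lyo} T. Lyons, \textit{Instability of the Liouville property for quasi-isometric Riemannian manifolds and reversible Markov chains}, J. Differential Geom. 26 (1987), 33--66.

\bibitem{PS} Ch. Pittet, L. Saloff-Coste, \textit{On the stability of the behavior of random walks on groups}, J. Geom. Anal. 10 (2000), 713--737.

\bibitem{Var} N. Th. Varopoulos, \textit{Isoperimetric inequalities and Markov chains}, J. Funct. Anal. 63 (1985), 215--239.

\bibitem{Woe} W. Woess, \textit{Random walks on infinite graphs and groups}, Cambridge Tracts in Mathematics 138, Cambridge University Press, 2000.

\end{thebibliography}
\end{document}
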